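\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Over-populated Tails for the Elastic\\ Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
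\maketitle

\begin{abstract}
We prove that an isolated gas of identical elastic particles, governed by the
classical Boltzmann equation in $\R^3$, can turn Maxwellian tails into
power-like tails. This answers a question of Bobylev and Gamba, with no
forcing, randomness or limiting procedure in the model. For hard spheres, for
cutoff Maxwell molecules and for the intermediate kernels, and for every $p>2$,
we construct a global smooth solution which conserves mass, momentum and energy,
has a finite Gaussian moment at $t=0$, and whose mass at speeds larger than $V$
equals $V^{-p}$, up to a rapidly decreasing error, at every positive time and at
$t=\infty$. The power may be replaced by any continuous tail of finite energy.
The datum consists of infinitely many distant clouds, with no uniform bound on
their densities. On any bounded range of speeds the same tail is produced by
Schwartz data, whose Gaussian moment is bounded independently of the range. The
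mechanism is a Galilean cannon made of gas. Concentric dense shells, separated
by hot light layers, rebound on each other and hand almost all their energy to
the outermost one. We realize this motion by smooth solutions of the Euler
equations, and lift it to the Boltzmann equation by a hydrodynamic limit which
is valid up to infinite time.
\end{abstract}

\section{Introduction}

This paper is concerned with the formation of power-like tails in a gas whose
collisions are exactly conservative. We consider the Boltzmann equation
\begin{equation}\label{BE}
\p_tf+v\cdot\nabla_xf=Q(f,f),\qquad t\ge0,\quad x,v\in\R^3,
\end{equation}
with the collision operator
\[
Q(f,f)(v)=\frac1{4\pi}\int_{\R^3}\int_{S^2}|v-v_*|^\gamma
\big[f(v')f(v_*')-f(v)f(v_*)\big]\,d\sigma\,dv_* ,
\]
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$. Throughout,
$0\le\gamma\le1$. The value $\gamma=1$ gives hard spheres and $\gamma=0$ gives
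the elastic Maxwell model. Our object is the tail of the velocity distribution
of the gas,
\[
\cT_f(t,V)=\int_{\R^3}\int_{|v|>V}f(t,x,v)\,dv\,dx .
\]

Power-like tails are a well-known feature of inelastic Maxwell models
\cite{EB,BC}. Bobylev and Gamba \cite{BG} asked whether they can also arise,
from data with exponential tails, when the particles obey classical mechanics
and no energy is lost. They found such tails for a mixture of Maxwell gases
after a limiting procedure. Carrillo, Cordier and Toscani \cite{CCT}, whose
paper is our starting point, returned to the question. They obtained steady
states with fat tails by means of a random restitution coefficient, for which
energy is conserved only in the mean. Polynomial tails are also expected in
uniform shear flow \cite{JNV}, where the shear supplies energy, and they have
been observed in simulations of elastic particles far from equilibrium
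\cite{LG}.

For equation \eqref{BE} itself, the known results point the other way. In the
spatially homogeneous case Gaussian tails persist for all times
\cite{Bo88,Bo97}, so any example has to use the space variable. Gaussian bounds
also persist for the global solutions near vacuum and near small global
Maxwellians \cite{IS,BGGL}. Golding, Henderson and Silvestre \cite{GHS} proved
that polynomial decay of high order propagates as long as a weighted $L^\infty$
norm is integrable in time. Tails which fatten at one point of space, at a
blow-up time, have recently been obtained from Euler implosions for the Landau
\cite{BCG} and Boltzmann \cite{JSWZZ} equations. These constructions are the
closest to ours in spirit, but they need $\gamma>\sqrt3$, which excludes hard
spheres and all inverse power laws.

We will show that the answer to the question is nevertheless positive. Let
$\Psi\ge0$ be continuous and nonincreasing, with
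$\int_1^\infty V\Psi(V)\,dV<\infty$. Theorem \ref{main} provides a global smooth
conservative solution of \eqref{BE} such that
\begin{equation}\label{goal}
\iint e^{|v|^2}f(0)\,dx\,dv<\infty,\qquad
\cT_f(t,V)=\Psi(V)+O(V^{-k})
\end{equation}
for every $k$ and every $t\in(0,\infty]$. The integrability condition on $\Psi$
expresses that the energy is finite, and so it cannot be weakened.

The idea comes from a classroom experiment. When a stack of balls with suitably
decreasing masses falls on the floor, the top ball leaves with all the energy
\cite{Ha}. A related cumulation of shock waves in layered media was described by
Zababakhin \cite{Za}. We build the balls out of the gas itself, as thin dense
spherical shells, and we let hot light gas act as a spring between them. The
central step is an estimate for the Euler equations which is uniform in the
density contrast, and which shows that no shock ever forms.

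To return to the kinetic level we use the Hilbert expansion and a splitting of
the remainder in the manner of Caflisch \cite{Ca} and of Gualdani, Mischler and
Mouhot \cite{GMM}. The theorems of \cite{Ca,GJJ} do not apply here. The density
tends to zero at infinity, and the expanding gas eventually stops colliding, so
that the solution has to be followed from the fluid regime into the free one.
The time axis is compactified by the lens transformation, which expresses the
projective symmetry of monatomic gases \cite{Se} and was used for the Boltzmann
equation in \cite{YZ}.

Section \ref{model} introduces the lens variables and the mechanical model. In
Section \ref{quick} we collect the weighted norms that we need, and show that
distant global solutions can be superposed. Sections \ref{fluid} and
\ref{kinetic} deal with the Euler and Boltzmann equations respectively. The
results on tails are stated and proved in Section \ref{fat}.

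To sum up, there are two main results. First, a single cloud with Schwartz
datum can transfer almost all of its energy, permanently, to an arbitrarily
small part of its mass, and finitely many clouds can reproduce any tail on a
bounded range (Theorems \ref{cloud} and \ref{finite}). Second, every continuous
tail of finite energy is produced from a Maxwellian one, in the sense of
\eqref{goal} (Theorem \ref{main}). The data of the first result are bounded and
have finite entropy. We claim neither property for the second; see Remark
\ref{limits}.

\section{Modelling issues and the mechanical analogue}\label{model}

\subsection{Scaling and lens variables}

If $f$ solves \eqref{BE} and $p,q>0$, so does
\begin{equation}\label{scal}
pq^{2+\gamma}f(pt/q,px,qv).
\end{equation}
Speeds are divided by $q$, and the mass is multiplied by $p^{-2}q^{\gamma-1}$.
Thus the mass and the unit of speed can be prescribed independently.

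The lens variables $(\tau,y,w)$, $|\tau|<\pi/2$, are defined by
\begin{equation}\label{lens}
t=\tan\tau,\qquad x-tv=y\cos\tau-w\sin\tau,\qquad v=y\sin\tau+w\cos\tau .
\end{equation}
Note that $y=x\cos\tau$, and that $(x-tv,v)$ is a rotation of $z=(y,w)$. If
$\tilde f(t,x,v)=F(\tau,y,w)$, then
$(\p_t+v\cdot\nabla_x)\tilde f=\cos^2\tau\;TF$ and
$Q(\tilde f,\tilde f)=\cos^{3+\gamma}\tau\;Q(F,F)$, where
\[
T=\p_\tau+w\cdot\nabla_y-y\cdot\nabla_w .
\]
Suppose that $F$ solves, on $[\tau_0,\pi/2)$,
\begin{equation}\label{BL}
TF=\lambda Q(F,F),\qquad \lambda(\tau)=\eps^{-1}\cos^{1+\gamma}\tau .
\end{equation}
Then, for every $L>0$,
\begin{equation}\label{back}
f(t,x,v)=(\eps L)^{-1}\tilde f(\tan\tau_0+t/L,\;x/L,\;v)
\end{equation}
is a global solution of \eqref{BE}, whose mass is $L^2/\eps$ times that of $F$.

The fluid equations associated with \eqref{BL} are, with $P=\rho\theta$,
\begin{equation}\label{Euler}
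\begin{gathered}
\p_\tau\rho+\operatorname{div}(\rho u)=0,\qquad
\p_\tau u+u\cdot\nabla u+\rho^{-1}\nabla P=-y,\\
(\p_\tau+u\cdot\nabla)(P\rho^{-5/3})=0 .
\end{gathered}
\end{equation}
An \emph{admissible flow} is a smooth solution of \eqref{Euler} on
$[-\frac\pi2,\frac\pi2]\times\R^3$, with $\rho,\theta>0$, which outside some
ball equals a static state $u=0$, $\theta=\theta_\infty$,
$\rho=c\,e^{-|y|^2/2\theta_\infty}$. By \eqref{lens}, $v=\pm y$ at
$\tau=\pm\pi/2$. The densities $\rho(\pm\frac\pi2,\pm\,\cdot)$ are therefore the
velocity distributions of the gas at $t=\pm\infty$.

\subsection{The Galilean cannon}

Fix $n\ge2$ and $0<\delta<1/n$. Put $u_k^-=1+k\delta$ for $1\le k\le n$, and
$u_k^+=k\delta$ for $k<n$. Define speeds and masses by
\begin{equation}\label{rec}
v_1=u_1^-,\qquad v_{k+1}=v_k+u_{k+1}^-+u_k^+,\qquad
m_{k+1}=m_k\,\frac{v_k-u_k^+}{v_{k+1}+u_{k+1}^-},
\end{equation}
with $\sum m_k=1$, and set $u_n^+=v_n$. With $x_0=0$ and
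$x_k=v_1+\dots+v_k$, let
\[
X_k(t)=\begin{cases}
x_{k-1}-u_k^-(t-k+1),& t\le k-1,\\
x_{k-1}+v_k(t-k+1),& k-1\le t\le k,\\
x_k+u_k^+(t-k),& t\ge k.
\end{cases}
\]
The first particle is reflected by the origin at $t=0$. The gap $X_{k+1}-X_k$
decreases until $t=k$, when it vanishes, and increases afterwards. By
\eqref{rec} this collision conserves momentum and reverses the relative
velocity, so it is elastic. For $\delta=0$ the recursion gives $v_k=k$ and $m_k$
proportional to $1/(k(k+1))$, whence $m_n=n^{-2}$. Therefore
\begin{equation}\label{out}
\sum_km_k\delta_{u_k^+}\longrightarrow(1-n^{-2})\delta_0+n^{-2}\delta_n
\qquad\text{as }\delta\to0 .
\end{equation}
In lens variables the positions are $r_k^\circ(\tau)=\cos\tau\,X_k(\tan\tau)$.
They satisfy $r''+r=0$ between collisions, the collisions are still elastic, and
$r_k^\circ(\pm\frac\pi2)=u_k^\pm$.

\subsection{Shells and springs}

We now regard the particles as concentric shells of radii
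$0=r_0<r_1<\dots<r_n$, separated by a massless monatomic gas:
\begin{equation}\label{chain}
m_i(r_i''+r_i)=r_i^2(P_i-P_{i+1}),\qquad
P_i=\kappa\,(r_i^3-r_{i-1}^3)^{-5/3},\quad P_{n+1}=0 .
\end{equation}
The energy $\frac12\sum m_i(r_i'^2+r_i^2)+U$, with
$U=\frac12\sum P_i(r_i^3-r_{i-1}^3)$, is conserved. Hence the solutions are
global and smooth, and the shells never touch.

\begin{lemma}\label{billiard}
The solution of \eqref{chain} with the same Cauchy data as $r^\circ$ at
$\tau=-\pi/2$ converges to $r^\circ$, uniformly on $[-\frac\pi2,\frac\pi2]$, as
$\kappa\to0$.
\end{lemma}

\begin{proof}
The energy bounds $r$ and $r'$. Adding the equations of index $j\ge i$ gives
\[
\sum_{j\ge i}m_j(r_j''+r_j)=P_ir_i^2+\sum_{j>i}P_j(r_j^2-r_{j-1}^2)\ge P_ir_i^2 .
\]
Thus $\int P_ir_i^2\,d\tau\le C$, and $r'$ is bounded in $BV$. Since $P_i\to0$
uniformly where $r_i-r_{i-1}$ exceeds a fixed positive number, we also get
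\begin{equation}\label{small}
\int P_ir_i^2(r_i-r_{i-1})\,d\tau\to0,\qquad\text{and so}\qquad\int U\,d\tau\to0 .
\end{equation}
Let $r^*$ be the limit of a subsequence. It is weakly ordered, its velocity is
of bounded variation, it conserves $\sum m_i(r_i'^2+r_i^2)$, and each component
solves $r''+r=0$ while its adjacent gaps are open. In particular $r^*=r^\circ$
up to the first collision.

Suppose that $r^*=r^\circ$ up to some collision. Exactly one gap closes there,
and the velocities of the shells not involved are continuous. If the gap lies
between two shells, their total momentum is continuous too, because
$P_i(r_i^2-r_{i-1}^2)\to0$ in $L^1$ near that time by \eqref{small}.
Conservation of energy now leaves two possibilities, both for such a collision
and for the one at the origin: elastic reflection, or unchanged velocities. The
second contradicts the ordering. Hence $r^*=r^\circ$ up to the next collision,
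and we conclude by induction.
\end{proof}

\section{Weighted norms and regular solutions}\label{quick}

\subsection{Basic estimates}

We extend $Q$ to a symmetric bilinear operator $Q^+-Q^-$, where
$Q^-(f,g)=\frac12(f\nu_g+g\nu_f)$ and $\nu_f=|\cdot|^\gamma*f$. Write
$\jb v=(1+|v|^2)^{1/2}$, $D=\p_t+v\cdot\nabla_x$ and
$f^\#(t,x,v)=f(t,x+tv,v)$. The six fields
$Z=\p_{x_i},\ t\p_{x_i}+\p_{v_i}$ commute with $D$. By translation invariance
they act on $Q$ by the Leibniz rule. We set
\[
\|f\|_{N,b}^2=\sum_{|\alpha|\le N}\big\|Z^\alpha(e^{b|v|^2}f)\big\|_{L^2(\R^6)}^2
=\big\|e^{b|v|^2}f^\#\big\|_{H^N}^2 ,
\]
and we denote by $\|f\|_{N,b}'$ the same sum with a factor $\jb v^{-1}$ in front
of each $Z^\alpha$. The use of these fields follows \cite{Sm}, and that of a
decreasing Gaussian weight follows \cite{Uk}.

\begin{lemma}
Let $b>0$, $k\ge0$, $N\ge6$ and $N'=\lfloor N/2\rfloor+3$. With constants
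locally uniform in $b$,
\begin{gather}
\|\jb v^{-1}e^{b|v|^2}Q^\pm(f,g)\|_{L^2_v}\le
C\|e^{b|v|^2}f\|_{L^2_v}\|e^{b|v|^2}g\|_{L^2_v},\label{b1}\\
\|\jb v^kQ(f,g)\|_{L^1_v}\le C\big(\|\jb v^{k+1}f\|_{L^1_v}\|g\|_{L^1_v}
+\|f\|_{L^1_v}\|\jb v^{k+1}g\|_{L^1_v}\big),\label{b2}\\
\sup_x\|Z^\alpha(e^{b|v|^2}f)\|_{L^2_v}\le
C(1+t)^{-3/2}\|f\|_{|\alpha|+3,b},\label{b3}\\
\|Q(f,g)\|_{N,b}'\le C(1+t)^{-3/2}
\big(\|f\|_{N,b}\|g\|_{N',b}+\|f\|_{N',b}\|g\|_{N,b}\big).\label{b4}
\end{gather}
\end{lemma}

\begin{proof}
Let $f_1=e^{b|v|^2}f$ and $g_1=e^{b|v|^2}g$. Since collisions conserve energy,
\[
e^{b|v|^2}Q^+(f,g)=\frac1{4\pi}\iint|v-v_*|^\gamma e^{-b|v_*|^2}
f_1(v')g_1(v_*')\,d\sigma\,dv_* .
\]
Its square is at most $C\jb v^2\iint f_1(v')^2g_1(v_*')^2\,d\sigma\,dv_*$, and
the pre-post collisional change of variables gives \eqref{b1} for $Q^+$. For
$Q^-$ use $|\nu_g|\le C\jb v\|g_1\|_{L^2}$. Estimate \eqref{b2} follows from the
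weak form and $\jb{v'}^k|v-v_*|^\gamma\le C(\jb v^{k+1}+\jb{v_*}^{k+1})$.

With $Y_i=(1+t)\p_{x_i}+\p_{v_i}$, any $h$ satisfies
\[
\sup_x\int h^2dv\le\int\Big|\p_{x_1}\p_{x_2}\p_{x_3}\int h^2dv\Big|dx
\le(1+t)^{-3}\iint|Y_1Y_2Y_3(h^2)|\,dv\,dx ,
\]
which proves \eqref{b3}. Finally, apply $Z^\alpha$ to $e^{b|v|^2}Q^\pm(f,g)$.
Derivatives falling on $e^{-b|v_*|^2}$ do not affect the proof of \eqref{b1}.
One of $f_1,g_1$ carries at most $\lfloor N/2\rfloor$ derivatives, and we
estimate it by \eqref{b3}. This gives \eqref{b4}.
\end{proof}

Given $b>0$, let $b(t)=\frac b2(1+(1+t)^{-1/2})$. If $Dg=S$, then
\begin{equation}\label{en}
\frac d{dt}\|g\|_{N,b(t)}^2\le C(1+t)^{-3/2}\|g\|_{N,b(t)}^2
+C(1+t)^{3/2}\big(\|S\|_{N,b(t)}'\big)^2 .
\end{equation}
Indeed, $h=e^{b(t)|v|^2}g$ solves
$Dh+\frac b4(1+t)^{-3/2}|v|^2h=e^{b(t)|v|^2}S$. In the $L^2$ estimate for
$Z^\alpha h$, the damping term absorbs the factor $\jb v$ coming from the source
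and from the commutator $[Z^\alpha,|v|^2]$.

By \eqref{b4} and \eqref{en}, Picard iteration gives a unique local solution of
\eqref{BE} with $e^{b(t)|v|^2}f^\#\in C_tH^N$, for any $N\ge6$ and any datum of
finite norm. It can be continued while this norm stays bounded.

We call \emph{regular} a global nonnegative solution such that
$\jb v^kf(0)\in L^1$ for all $k$, and such that for every $N$ there is $b>0$ for
which $e^{b|v|^2}f^\#$ is bounded and continuous from $[0,\infty)$ to $H^N$.
By \eqref{b2} and the Cauchy--Schwarz inequality, $\jb v^kQ(f,f)$ is then bounded
in $L^1(\R^6)$. Hence mass, momentum and energy are conserved. Using \eqref{b3}
as well,
\begin{equation}\label{mom}
\int_0^\infty\|\jb v^kQ(f,f)\|_{L^1}\,dt\le
C_{k,b}\,\|f(0)\|_{L^1}\,\sup_t\|f\|_{3,b}.
\end{equation}
So all the velocity moments of a regular solution are bounded in time, and
$f^\#(t)$ converges in $L^1(\jb v^kdx\,dv)$ as $t\to\infty$.

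\begin{lemma}\label{reg}
Let $f$ be a global solution with $e^{b|v|^2}f^\#$ bounded and continuous in
$H^6$. Suppose that $f(0)\ge0$, that $\jb v^kf(0)\in L^1$ for all $k$, and that
for every $N$ some norm $\|f(0)\|_{N,b_N}$ is finite. Then $f$ is regular.
\end{lemma}

\begin{proof}
For $N\ge7$ we have $N'\le N-1$. Once a norm of order $N-1$ is bounded,
\eqref{b4} and \eqref{en} give, for a smaller $b$, a linear differential
inequality with integrable coefficient for the norm of order $N$. Induction
gives all the bounds. The negative part satisfies
$Df_-\le2Q^+(|f|,f_-)+2Q^-(|f|,f_-)$. The estimate \eqref{en} with $N=0$,
together with \eqref{b1} and \eqref{b3}, then gives $f_-=0$.
\end{proof}

\subsection{Superposition of distant clouds}

\begin{proposition}\label{super}
Let $f,g$ be regular, and let $g_X(t,x,v)=g(t,x-X,v)$. For $|X|$ large, the
datum $f(0)+g_X(0)$ generates a regular solution $f+g_X+r_X$. For all $N$ and
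$k$ there is $b>0$ such that
\[
\sup_{t\ge0}\big(\|r_X\|_{N,b}+\|\jb v^kr_X\|_{L^1}\big)\to0
\qquad\text{as }|X|\to\infty .
\]
\end{proposition}

\begin{proof}
The remainder solves
\begin{equation}\label{rX}
Dr=Q(r,\,2f+2g_X+r)+2Q(f,g_X),\qquad r(0)=0 .
\end{equation}
Fix $N\ge6$ and a value of $b$ suitable for both $f$ and $g$. The norms are
invariant under translations in $x$. Hence $E=\|r\|_{N,b(t)}^2$ satisfies
\[
E'\le C(1+t)^{-3/2}(E+E^2)+C(1+t)^{3/2}\big(\|Q(f,g_X)\|_{N,b(t)}'\big)^2
\]
with $C$ independent of $X$. The last term is at most $C(1+t)^{-3/2}$. For fixed
$t$ it tends to zero, as one sees from \eqref{b4} on approximating $f(t)$ and
$g(t)$ by compactly supported functions. Its integral therefore tends to zero.
It follows that $r$ is global for large $|X|$ and that $\sup_tE\to0$. By Lemma
\ref{reg} the solution is regular.

By \eqref{mom}, the moments of $2f+2g_X+r$ are bounded uniformly in $t$ and $X$.
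By \eqref{b2} and \eqref{b3}, the norm in $L^1(\jb v^k)$ of the first term in
\eqref{rX} is then at most $C(1+t)^{-3/2}E^{1/2}$. That of the second is at most
$C(1+t)^{-3/2}$. It is also bounded by
$C\int\|e^{b|v|^2}f\|_{L^2_v}\|e^{b|v|^2}g_X\|_{L^2_v}dx$, which tends to zero
for fixed $t$. We conclude by integrating in time.
\end{proof}

\section{Large time behavior for the fluid model}\label{fluid}

In this section we show that every motion of the shells is a limit of smooth
flows of a single gas.

\begin{theorem}\label{flow}
Let $(r_i)$ be a solution of \eqref{chain}, for some $\kappa>0$. There is a
sequence of admissible flows whose densities satisfy
\[
\int\Phi(|y|)\,\rho(\tau,y)\,dy\longrightarrow\sum_im_i\Phi(r_i(\tau))
\]
for all $|\tau|\le\pi/2$ and all continuous $\Phi$ with
$\Phi(r)=O(e^{2r^2})$.
\end{theorem}

The proof occupies the rest of the section. We work on $-2\le\tau\le2$.
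Constants may depend on the given solution of \eqref{chain}, but not on the
parameters $h$ and $K$ introduced below.

\subsection{Lagrangian formulation}

Let $\Pi(R)>0$ be a smooth radial function on $\R^3$, with
$\rho_0=-\Pi_R/R>0$. These are the pressure and density of a static solution of
\eqref{Euler}. Let the particles of the sphere of radius $R$ be moved to the
radius $R\phi(\tau,R)$, and put
\[
\xi=R^3/3,\qquad\mu=-\Pi_\xi=\rho_0/R,\qquad\psi=\phi^3,\qquad J=(\xi\psi)_\xi .
\]
Then $J$ is the Jacobian, $\rho=\rho_0/J$ and $P=\Pi J^{-5/3}$. The element of
mass is $4\pi R\mu\,d\xi$. System \eqref{Euler} reduces to
\begin{equation}\label{lag}
\mu\,\cA[\psi]+(\Pi J^{-5/3})_\xi=0,
\end{equation}
where
\[
\cA[\psi]=\frac{\phi_{\tau\tau}+\phi}{\phi^2}
=\frac13\psi^{-4/3}\psi_{\tau\tau}-\frac29\psi^{-7/3}\psi_\tau^2+\psi^{-1/3}.
\]
If $\phi$ is viewed as a radial function of $X\in\R^5$, then
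$J=\phi^3+\phi^2X\cdot\nabla\phi$ and
$J_R/R=\phi^2\Delta\phi+2\phi|\nabla\phi|^2$. After division by $\mu$, equation
\eqref{lag} becomes
\begin{equation}\label{wave}
\frac{\phi_{\tau\tau}+\phi}{\phi^2}-J^{-5/3}
-\frac53\,\frac{\Pi}{\rho_0}\,J^{-8/3}\,\frac{J_R}R=0 .
\end{equation}
This is a quasilinear wave equation on $\R^5$ with smooth coefficients. We use
the classical local theory \cite[Chapter 2]{Ma}, allowing a smooth source term.
A smooth solution with $\phi-1$ compactly supported continues as long as $\phi$
and $J$ stay in a compact subset of $(0,\infty)$ and the derivatives of $\phi$ of
order at most two stay bounded.

System \eqref{chain} has the same form. Let $(R_i)$ minimize
$\frac12\sum m_iR_i^2+U$ over $0<R_1<\dots<R_n$, and let $\Pi_i$ be the values of
$P_i$ at this equilibrium, with $\Pi_{n+1}=0$. Put $\xi_i=R_i^3/3$, $\xi_0=0$, and
\[
\mu_i=\frac{m_i}{R_i},\qquad\psi_i=\frac{r_i^3}{R_i^3},\qquad
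J_i=\frac{\xi_i\psi_i-\xi_{i-1}\psi_{i-1}}{\xi_i-\xi_{i-1}} .
\]
Then $P_i=\Pi_iJ_i^{-5/3}$, and
\begin{equation}\label{disc}
\mu_i=\Pi_i-\Pi_{i+1},\qquad\mu_i\,\cA[\psi_i]=P_i-P_{i+1}.
\end{equation}

\subsection{The layered gas}

Let $h>0$ be small and $K\ge1/h$. We place a copy of the chain, of volume of
order $h$ and pressure of order $K$, at the center of an atmosphere of pressure
$\Pi_e$. We take $\Pi_e$ smooth, with negative derivative for $R>0$, equal to
$e^{-R^2/2}$ for $R\le11$ and to a multiple of $e^{-R^2/2\theta_\infty}$ for
large $R$. Nothing will move in the region $R>11$, and $\theta_\infty$ will be
chosen at the end. Let $A=11^3/3$.

Let $H$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. Define
\[
H_i(\xi)=H\big(K(\xi/h-\xi_i)\big),\qquad\Pi=\Pi_e+K\sum_i\mu_iH_i .
\]
Accordingly $\mu=\mu_e+\mu_s$, where $\mu_e\le C\xi^{-1/3}$ on $(0,A]$, and
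$\mu_s$ is carried by the \emph{shells} $[h\xi_i,\,h\xi_i+h/K]$.

The uniformity of our estimates rests on the inequality
\begin{equation}\label{key}
\int_\xi^A\mu\,\omega\,d\xi'\le C\,\Pi(\xi)\quad(0<\xi\le A),\qquad
\text{where}\quad\omega(\xi)=\frac1\xi\Big(\int_0^\xi\frac{d\xi'}\Pi\Big)^{1/2}.
\end{equation}
To check it, note that $\Pi\ge c$ on $[0,A]$. Hence $\omega\le C\xi^{-1/2}$ and
$\int_0^A\mu_e\omega\le C\le C\Pi$. Moreover $\Pi\ge K\mu_n$ on $[0,h\xi_n]$. On
the shells we thus have $\int_0^\xi\Pi^{-1}\le Ch/K$, so that
$\omega^2\le C/(hK)\le C$. Since $\int_\xi^A\mu_s\le\Pi(\xi)$, inequality
\eqref{key} follows.

We next construct an approximate solution. Define $\tilde J$ by
\begin{equation}\label{Jt}
\Pi\tilde J^{-5/3}=\Pi_e+K\sum_i\mu_i\,\cA[\psi_i]\,H_i
=\Pi_e+K\sum_i\Pi_iJ_i^{-5/3}(H_i-H_{i-1}),
\end{equation}
where $H_0=0$ and we used \eqref{disc}. In the same way
$\Pi=\Pi_e+K\sum\Pi_i(H_i-H_{i-1})$. So $\tilde J^{-5/3}$ is a convex combination
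of $1$ and the $J_i^{-5/3}$, with weights independent of $\tau$. In particular
$\tilde J$, $1/\tilde J$ and all the time derivatives of $\tilde J$ are bounded.
Beyond the last shell $\tilde J=1$, and in the gap below the $i$th shell
$\tilde J=J_i+O(1/K)$.

Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
\bar\psi=1+\frac{\chi(\xi)}\xi\int_0^\xi(\tilde J-1)\,d\xi',\qquad
\bar J=(\xi\bar\psi)_\xi .
\]
For $\xi\le1$, $\bar\psi$ is the mean of $\tilde J$ over $[0,\xi]$. It is a smooth
function of $R^2$ near the origin. Both $\bar\psi$ and $\bar J$ are bounded above
and below, and they equal $1$ for $\xi\ge2$. Together with all their time
derivatives,
\begin{gather*}
\bar\psi-1=O(\min\{1,h/\xi\}),\qquad
\bar\psi-\psi_i=O(1/K)\ \text{ on the $i$th shell},\\
\bar J-\tilde J=\chi'(\xi)\int_0^1(\tilde J-1)\,d\xi'=\chi'(\xi)\,O(h).
\end{gather*}
By \eqref{Jt}, the residual $S=\mu\cA[\bar\psi]+(\Pi\bar J^{-5/3})_\xi$ equals
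\[
\mu_e(\cA[\bar\psi]-1)+K\sum_i\mu_i|H_i'|\,(\cA[\bar\psi]-\cA[\psi_i])
+\big(\Pi(\bar J^{-5/3}-\tilde J^{-5/3})\big)_\xi .
\]
It vanishes for $\xi\ge2$, and
$|\p_\tau^kS|\le C_k(\mu_e\min\{1,h/\xi\}+\mu_s/K)$. Consequently
\begin{equation}\label{res}
\int_0^A\frac{\xi\,|\p_\tau^kS|^2}\mu\,d\xi\le C_kh,\qquad
\int_\xi^A|\p_\tau^kS|\,d\xi'\le C_kh^{1/2}\,\Pi(\xi).
\end{equation}

\subsection{Absence of shocks}

\begin{lemma}\label{noshock}
For $h$ small and every $K\ge1/h$, equation \eqref{lag} has a smooth solution on
$|\tau|\le\pi/2$ such that $\phi=1$ for $R\ge10$ and
\[
|\psi-\bar\psi|+|J-\bar J|\le Ch^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\zeta(\tau)$ be smooth, equal to $0$ near $-2$ and to $1$ on $[-\pi/2,2]$. We
solve \eqref{lag} with right-hand side $(1-\zeta)S$, starting from
$\psi=\bar\psi$ near $\tau=-2$. Put
\[
\eta_k=\p_\tau^k(\psi-\bar\psi),\qquad j_k=\p_\tau^k(J-\bar J)=(\xi\eta_k)_\xi .
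\]
We argue on a maximal time interval on which
\begin{equation}\label{boot}
|j_k|\le\delta_0\qquad(0\le k\le3),
\end{equation}
where $\delta_0$ is a small constant. Since $\eta_k$ is a mean of $j_k$, also
$|\eta_k|\le\delta_0$ for $k\le3$. For $2\le R\le11$ there is no source, and the
propagation speed $(\frac53\phi^4J^{-8/3})^{1/2}$ of \eqref{wave} is less than
$2$. Hence $\phi=1$ for $R\ge10$.

\smallskip
{\it Step 1: energy estimate.} We differentiate only in time, so that $\mu$ and
$\Pi$ are never differentiated. For $0\le k\le5$ the equation for the difference
gives
\begin{equation}\label{diff}
\mu\Big(\frac13\psi^{-4/3}\eta_{k+2}+e_k\Big)
-\big(\Pi(B_kj_k-d_k)\big)_\xi=-\p_\tau^k(\zeta S).
\end{equation}
Here $B_k=\frac53J^{-8/3}$ for $k\ge1$, while
$B_0=\frac53\int_0^1(\bar J+sj_0)^{-8/3}ds$ and $d_0=0$. The $B_k$ are bounded
above and below, with bounded time derivative. The lower order terms satisfy
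\[
|e_k|\le C\sum_{i\le k+1}|\eta_i|,\qquad|d_k|\le C\sum_{i<k}|j_i|,\qquad
|\p_\tau d_k|\le C\sum_{i\le k}|j_i| .
\]
Indeed, each product given by the chain rule contains at most seven time
derivatives in total. So at most one of its factors $\eta_i$ or $j_i$ has
$i\ge4$, and the others are bounded by \eqref{boot}.

Let
\[
E_k=\int_0^A(\mu\xi\eta_{k+1}^2+\Pi j_k^2)\,d\xi,\qquad
E=\int_0^A\mu\xi\eta_0^2\,d\xi+\sum_{k\le5}E_k .
\]
Multiply \eqref{diff} by $\xi\eta_{k+1}$, which vanishes at both ends, and
integrate by parts. By the first bound in \eqref{res},
\[
\frac d{d\tau}\int_0^A\Big(\frac16\mu\xi\psi^{-4/3}\eta_{k+1}^2
+\frac12\Pi B_kj_k^2-\Pi d_kj_k\Big)d\xi\le C(E+h).
\]
Thus $E_k\le C\sum_{i<k}E_i+C\int_{-2}^\tau(E+h)$. The time derivative of
$\int\mu\xi\eta_0^2$ is at most $E$. Induction on $k$ gives
$E\le C\int_{-2}^\tau(E+h)$, and so $E\le Ch$.

\smallskip
{\it Step 2: pointwise estimate.} By the Cauchy--Schwarz inequality,
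$|\eta_k|\le\omega E^{1/2}$ for $k\le5$. For $k\le3$, integrate \eqref{diff} from
$\xi$ to $A$. By \eqref{key} and the second bound in \eqref{res},
\[
\Pi\,|B_kj_k-d_k|\le CE^{1/2}\int_\xi^A\mu\,\omega\,d\xi'+Ch^{1/2}\Pi
\le Ch^{1/2}\Pi .
\]
By induction on $k$, $|j_k|\le Ch^{1/2}$ for $k\le3$. For small $h$ this improves
\eqref{boot}.

\smallskip
{\it Step 3: continuation.} In this step the bounds may depend on $h$ and $K$.
Equation \eqref{wave}, with its source, and its time derivative bound $J_R/R$
and $\p_\tau J_R/R$. Since $\psi(R)=3\int_0^1J(sR)s^2ds$, the functions
$\psi_R/R$ and $\p_\tau\psi_R/R$ are bounded. So is
$\psi_{RR}=(3J_R-4\psi_R)/R$. All derivatives of $\phi$ of order at most two are
therefore bounded, and the solution reaches $\tau=2$. The source vanishes for
$\tau\ge-\pi/2$.
\end{proof}

\noindent{\it Proof of Theorem \ref{flow}.}
The map $Y\mapsto\phi(\tau,|Y|)Y$ is a diffeomorphism of $\R^3$, equal to the
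identity outside a ball. So Lemma \ref{noshock} defines an admissible flow.
Admissible flows are preserved by
$(\rho,u,\theta)\mapsto(c\rho,\,p^{-1}u,\,p^{-2}\theta)(\tau,py)$. With
$p=h^{1/3}$ and a suitable $c$ we obtain a flow for which
\[
\int\Phi(|y|)\rho\,dy=\frac1{Kh^{1/3}}\int_0^\infty
\Phi(h^{-1/3}R\phi)\,R\,(\mu_s+\mu_e)\,d\xi .
\]
On the $i$th shell $h^{-1/3}R=R_i+O(1/K)$ and $\phi=r_i/R_i+O(h^{1/2})$, and the
integral of $\mu_s$ is $K\mu_i$. Hence the contribution of $\mu_s$ tends to
$\sum m_i\Phi(r_i)$ as $h\to0$, uniformly in $K\ge1/h$.

We have $\phi\le C_1$, with $C_1$ independent of $h$, $K$ and $\theta_\infty$.
Given $h$, choose $\theta_\infty$ so small that
$\int\exp(2C_1^2h^{-2/3}R^2)R\mu_e\,d\xi<\infty$. Then choose $K\ge1/h$ so large
that this integral is at most $Kh^{4/3}$. The contribution of $\mu_e$ is then
$O(h)$. \hfill$\square$

\section{Large time behavior for the kinetic model}\label{kinetic}

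Fix an admissible flow and a time $\tau_0\in(-\pi/2,0)$. Constants may now depend
on both, but not on $\eps$. Let $M_1$ be the standard Maxwellian, and put
\[
M=\rho\,\theta^{-3/2}M_1(\hat w),\qquad\hat w=(w-u)/\sqrt\theta .
\]
The pair $(u,\theta)$ ranges in a compact subset of $\R^3\times(0,\infty)$, and
$TM=0$ for large $|y|$.

\begin{theorem}\label{hydro}
There is $b>0$ such that, for small $\eps$, equation \eqref{BL} has a solution
$F^\eps$ on $[\tau_0,\pi/2]$ with
\[
\sup_{\tau_0\le\tau\le\pi/2}\ \sum_{|\alpha|\le6}
\big\|e^{b|z|^2}\p_z^\alpha(F^\eps-M)\big\|_{L^2(\R^6)}\to0
\qquad\text{as }\eps\to0 .
\]
At $\tau=\tau_0$, the difference $F^\eps-M$ belongs to $C_c^\infty(\R^6)$ and
satisfies $|F^\eps-M|\le M/2$.
\end{theorem}

\subsection{The linearized operator}

Write $L_Mg=2Q(M,g)=-\nu_Mg+\cK_Mg$, so that $\nu_M\ge c\rho$. In the variable
$\hat w$ we have $L_M=\rho\theta^{\gamma/2}L_{M_1}$. We recall Grad's results
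\cite{Gr}. The operator $L_{M_1}$ is self-adjoint and nonpositive on
$L^2(M_1^{-1}dw)$. It has a bounded inverse on the subspace of functions with
\emph{zero moments}, that is, $\int(1,w,|w|^2)g\,dw=0$. With $X=|w-w'|$ and
$Y=(|w|^2-|w'|^2)/X$, the kernel of $\cK_{M_1}$ is bounded by
\begin{equation}\label{grad}
C(X+X^{-1})\exp\Big(-\frac{XY}4-\frac{X^2+Y^2}8\Big),
\end{equation}
and for every $a>0$
\begin{equation}\label{grad2}
\int(X+X^{-1})e^{-a(X^2+Y^2)}\,dw'\le C_a\jb w^{-1}.
\end{equation}

Let $\cG$ be the Fr\'echet space of functions $g(w)$ such that
$e^{b|w|^2}\p^\alpha g\in L^2$ for all $\alpha$ and all $b<1/2$. By \eqref{b1},
$Q$ maps $\cG\times\cG$ continuously into $\cG$. The next lemma is of a known
type \cite{Gu,JLT}.

\begin{lemma}\label{lin}
{\rm(i)} If $b\theta$ ranges in a compact subset of $(0,\frac12)$, then, as
operators on $L^2(e^{2b|w|^2}dw)$,
\[
\|\cK_M\|\le C\rho,\qquad\|\one_{|w|>R}\,\cK_M\|\le C\rho R^{-1/2}.
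\]
{\rm(ii)} $L_{M_1}^{-1}$ is continuous on the subspace of $\cG$ of functions with
zero moments.
\end{lemma}

\begin{proof}
(i) Use the variable $\hat w$. Conjugation by $e^{b|w|^2}$ multiplies
\eqref{grad} by at most $\exp(b\theta XY+CX)$. Since $|b\theta-\frac14|$ stays
away from $\frac14$, the new kernel is bounded by a symmetric kernel as in
\eqref{grad2}. Schur's test gives both bounds.

(ii) Let $g=L_{M_1}^{-1}S$ and $\frac14\le b<\frac12$. Dropping the index $M_1$,
\[
g=\nu^{-1}\one_{|w|>R}\,\cK g+\nu^{-1}(\one_{|w|\le R}\,\cK g-S).
\]
For large $R$, the first operator is a contraction for both exponents $b$ and
$\frac14$. A Neumann series gives
$\|e^{b|w|^2}g\|_{L^2}\le C_b\|e^{b|w|^2}S\|_{L^2}$. A difference quotient
$\delta_eg$, with increment $e$, has zero moments and satisfies
$L_{M_1}\delta_eg=\delta_eS-2Q(\delta_eM_1,g(\cdot+e))$. The right-hand side is
controlled by \eqref{b1}, with a slightly larger exponent. This bounds the first
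derivatives, and the others follow by induction.
\end{proof}

\subsection{Hilbert expansion and freezing of collisions}

Put $s=\pi/2-\tau$ and $d=2+\gamma$, so that $\lambda$ is comparable to
$s^{d-1}/\eps$. Let $\cS^p$ be the class of smooth functions of
$(\tau,y,\hat w)$, $\tau_0\le\tau<\pi/2$, which vanish for $y$ outside a compact
set, and whose derivatives $\p_\tau^j\p_y^\alpha$ are $O(s^{p-j})$ in $\cG$. Then
$T\cS^p\subset\cS^{p-1}$ and $Q(\cS^p,\cS^q)\subset\cS^{p+q}$. By Lemma \ref{lin},
$L_M^{-1}$ preserves the elements of $\cS^p$ with zero moments.

\begin{lemma}
There are $F_k\in\cS^{1-dk}$, $k\ge1$, such that, with $F_0=M$,
\[
TF_k=\cos^{d-1}\tau\sum_{i+j=k+1}Q(F_i,F_j)\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
Suppose that $F_0,\dots,F_k$ are constructed, and that $TF_k\in\cS^{-dk}$ has zero
moments. For $k=0$ this is \eqref{Euler}. Define
\[
F_{k+1}^\perp=L_M^{-1}\Big(\cos^{1-d}\tau\;TF_k
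-\sum_{i+j=k+1,\ i,j\ge1}Q(F_i,F_j)\Big)\in\cS^{1-d(k+1)} .
\]
We seek $F_{k+1}=F_{k+1}^\perp+M\,a(\tau,y)\cdot(1,w,|w|^2)$ such that $TF_{k+1}$
has zero moments. This is the linearized Euler system for $a$. It is symmetric
hyperbolic, with bounded propagation speed and with coefficients smooth up to
$\tau=\pi/2$. Its source is
$-\operatorname{div}_y\int w\,(1,w,|w|^2)F_{k+1}^\perp\,dw$, which contains no
time derivative.

Take $a(\tau_0)=0$. Then $a$ has compact support in $y$. Every Sobolev norm of
$a$ is $O(s^{1-d(k+1)})$ by the energy estimate, because this bound on the source
increases with $\tau$. The time derivatives of $a$ are estimated from the system.
\end{proof}

The expansion breaks down when $s^d$ is of order $\eps$, and we stop using it
slightly earlier. Let $\ell=\eps^{0.99/d}$, so that
$\eps^{1/2}\le\ell\le\eps^{0.33}$. We work on two intervals $I$, with the
following definitions:
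\[
\begin{array}{llll}
I_1=[\tau_0,\frac\pi2-\ell]:&G=\sum_{k=1}^{N_0}\eps^kF_k,&
\Lambda=\eps^{-1},&e_0=\eps^{30};\\[2mm]
I_2=[\frac\pi2-\ell,\frac\pi2]:&G=0,&\Lambda=\eps^{-0.01},&e_0=\ell .
\end{array}
\]
Here $N_0=3000$. Let $\cR=T(M+G)-\lambda Q(M+G,M+G)$. The functions $G$ and $\cR$
vanish for $y$ outside a fixed ball. On both intervals
\begin{equation}\label{sizes}
|I|\lambda\le C\Lambda,\qquad\lambda G=O(1),\qquad G=O(\ell),\qquad
|I|\,\cR=O(e_0),
\end{equation}
where the last three bounds hold in $\cG$, with all derivatives in $y$. Indeed,
on $I_1$ we have $\eps s^{-d}\le\eps^{0.01}$ and
$\eps^kF_k=O(s(\eps s^{-d})^k)$, and
\[
\cR=\eps^{N_0}TF_{N_0}-\lambda\sum_{i,j\le N_0<i+j}\eps^{i+j}Q(F_i,F_j)
=O\big((\eps s^{-d})^{N_0}\big).
\]
On $I_2$ we have $\cR=TM$ and $\ell\lambda\le\ell^d/\eps=\Lambda$.

\subsection{Stability}

Fix $b_*>0$ with $b_*\theta\le1/16$. Let $b(\tau)$ decrease affinely from $b_*$
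to $b_*/2$ on $I_1$, and from $b_*/2$ to $b_*/4$ on $I_2$. In this subsection
\[
\|g\|=\|e^{b(\tau)|z|^2}g\|_{L^2(\R^6)},\qquad\|g\|'=\|\jb z^{-1}g\| .
\]
By \eqref{b1},
\begin{equation}\label{b5}
\|Q(f,g)\|'\le C\,\sup_y\|e^{b(\tau)|w|^2}f\|_{L^2_w}\;\|g\| .
\end{equation}
Since $T|z|^2=0$, the energy identity for $T$ contains the damping term
$c|I|^{-1}\big\||z|g\big\|^2$. For fixed $\eps$, Picard iteration then solves the
linear problems below uniquely, and the nonlinear one locally in time, exactly
as in Section \ref{quick}. The issue is the dependence on $\eps$.

\begin{lemma}\label{stab}
Let $I$ be $I_1$ or $I_2$, with left endpoint $\tau_1$. If
$Tg=2\lambda Q(M+G,g)+S$ on $I$, then
\[
\sup_I\|g\|\le C\Lambda\Big(\|g(\tau_1)\|+|I|\sup_I\|S\|'\Big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lin} we can fix $R$ so that
$\|\one_{|w|>R}\cK_M\|\le\frac12\inf_w\nu_M$ for all $(\tau,y)$. Write
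$g=g_1+\sqrt M\,g_2$, where $g_1(\tau_1)=g(\tau_1)$, $g_2(\tau_1)=0$, and
\begin{align*}
Tg_1&=\lambda(-\nu_M+\one_{|w|>R}\cK_M)g_1+2\lambda Q(G,g_1)+Wg_2+S,\\
Tg_2&=\lambda M^{-1/2}L_M(\sqrt M\,g_2)+\lambda M^{-1/2}\one_{|w|\le R}\cK_Mg_1,\\
Wg_2&=2\lambda Q(G,\sqrt M\,g_2)-g_2\,T\sqrt M .
\end{align*}
Let $|g_2|$ denote the unweighted $L^2(\R^6)$ norm, and let
$Y=\|\sqrt\rho\,g_1\|$.

The function $Wg_2$ vanishes for $y$ outside a fixed ball, on which $\rho\ge c$.
There $b_*|w|^2\le|\hat w|^2/8+C$. So \eqref{b1}, with the exponent
$\frac32b_*$, and \eqref{sizes} give $\|Wg_2\|\le C|g_2|$. Using also
\eqref{b5}, the first equation yields
\[
\frac12\frac d{d\tau}\|g_1\|^2+c\lambda Y^2+\frac c{|I|}\big\||z|g_1\big\|^2
\le C(\|g_1\|+\|S\|')\,\|\jb zg_1\|+C|g_2|Y .
\]
Consequently
\begin{equation}\label{g1}
\frac d{d\tau}\|g_1\|^2+2c\lambda Y^2\le\frac C{|I|}\|g_1\|^2
+C|I|(\|S\|')^2+C|g_2|Y .
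\end{equation}
In the second equation the first operator is nonpositive, and
$M^{-1/2}\le C\rho^{-1/2}$ for $|w|\le R$. Since $\|\cK_M\|\le C\rho$,
\begin{equation}\label{g2}
\frac d{d\tau}|g_2|^2\le C\lambda|g_2|Y .
\end{equation}

On $I_1$ we have $1\le\lambda\le\Lambda$ and $\lambda'\le C\lambda$, and $|I_1|$
is of order one. For $E=|g_2|^2+\lambda\|g_1\|^2$, the dissipation
$2c\lambda^2Y^2$ absorbs the terms $C\lambda|g_2|Y$. We get
$E'\le CE+C\Lambda(\|S\|')^2$.

On $I_2$ take $E=|g_2|^2+\Lambda\|g_1\|^2$. The right-hand side of \eqref{g2} is
at most $2c\Lambda\lambda Y^2+C(\lambda/\Lambda)|g_2|^2$. Since
$Y\le C\|g_1\|$, we also have $\Lambda|g_2|Y\le C\Lambda^{1/2}E$. Both
$\lambda/\Lambda$ and $\Lambda^{1/2}$ are at most $1/\ell$. Hence
$E'\le C\ell^{-1}E+C\Lambda\ell(\|S\|')^2$.

In both cases Gronwall's lemma gives the result.
\end{proof}

\noindent{\it Proof of Theorem \ref{hydro}.}
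We first choose a nonnegative datum. Let $0\le\chi\le1$ be a cutoff as in Section
\ref{fluid}, and put
\[
F^\eps(\tau_0)=M+\chi\Big(\frac{|\hat w|^2}{120\log(1/\eps)}\Big)G .
\]
At $\tau_0$ we have $G=O(\eps)$ in $\cG$. In particular
$|G|\le C\eps\,e^{|\hat w|^2/480}M$, which is at most $C\eps^{1/2}M$ on the
support of the cutoff. All derivatives of $G$ are $O(e^{-7|\hat w|^2/16})$, the
weight is $O(e^{|\hat w|^2/8})$ on the support of $G$, and
$e^{-|\hat w|^2/4}\le\eps^{30}$ where the cutoff differs from $1$. So
$g=F^\eps-M-G$ and its derivatives are initially $O(\eps^{30})$ in the norm
$\|\cdot\|$.

On each of the two intervals, $g=F^\eps-M-G$ must solve
\[
Tg=2\lambda Q(M+G,g)+\lambda Q(g,g)-\cR .
\]
In lens variables the fields $Z$ are $\cos\tau\,\p_{y_i}-\sin\tau\,\p_{w_i}$ and
$\sin\tau\,\p_{y_i}+\cos\tau\,\p_{w_i}$, and they commute with $T$. Let $X_j$ be
the supremum of $\sum_{|\alpha|\le j}\|Z^\alpha g\|$ from $\tau_1$ to the current
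time. Assume that $X_6=O(e_0)$ at $\tau_1$.

Apply Lemma \ref{stab} to $Z^\alpha g$, $|\alpha|\le j\le6$. By \eqref{b5}, the
terms in which a derivative falls on $M+G$ contribute $C\lambda X_{j-1}$ to
$\|S\|'$. The quadratic term contributes $C\lambda X_6^2$, by Sobolev embedding
in $y$ for the factor with at most three derivatives. In view of \eqref{sizes},
and with $X_{-1}=0$,
\[
X_j\le C\Lambda(e_0+\Lambda X_6^2+\Lambda X_{j-1}),\qquad\text{whence}\qquad
X_6\le C\Lambda^{13}(e_0+\Lambda X_6^2).
\]
On both intervals $\Lambda^{27}e_0\to0$. By continuity, the solution exists on
all of $I$ and $X_6\le C\Lambda^{13}e_0$.

On $I_1$ this gives $X_6=O(\eps^{17})$. Since $G=O(\ell)$, we have
$F^\eps-M=O(\ell)$ on $I_1$, which is the initial bound required on $I_2$. On
$I_2$ we obtain $X_6\le C\Lambda^{13}\ell\le C\eps^{0.2}$. The theorem follows
with $b=b_*/4$. \hfill$\square$

\section{Fat tails of global solutions}\label{fat}

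Let $\cV_f(t)$ be the distribution of speeds, that is, the image of
$f(t)\,dx\,dv$ under $(x,v)\mapsto|v|$. We compare measures on $[0,\infty)$ by
the distances
\[
d_k(\nn,\nn')=\sup\Big\{\int\Phi\,d(\nn-\nn')\ :\
|\Phi(r)|+|\Phi'(r)|\le(1+r)^k\Big\}.
\]
By Ascoli's theorem, convergence against every continuous function of polynomial
growth implies convergence in every $d_k$. In this section $C_0$ denotes
absolute constants.

\subsection{Concentration of energy}

\begin{theorem}\label{cloud}
Let $n\ge2$, $k\ge1$ and $\eta>0$. There is a regular solution of \eqref{BE}, of
unit mass and with Schwartz datum, such that $\iint e^{|v|^2}f(0)\le C_0$ and
\[
\sup_{t\ge\eta}\ d_k\big(\cV_f(t),\ (1-n^{-2})\delta_0+n^{-2}\delta_n\big)\le\eta .
\]
\end{theorem}

\begin{proof}
We choose in turn $\delta$ by \eqref{out}, $\kappa$ by Lemma \ref{billiard}, and a
flow by Theorem \ref{flow}. Recall that $u_i^-\le2$. After normalizing the mass
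to one, we have an admissible flow such that
$\int e^{2|y|^2}\rho(-\frac\pi2)\,dy<2e^8$, and such that the distribution of $|y|$
under $\rho(\frac\pi2)$ is within $\eta/2$ of the target in $d_k$.

By \eqref{lens}, $|v|^2\le2|y|^2+2|w|^2\cos^2\tau$. The functions $u$ and $\theta$
are bounded, and $\rho$ is static outside a ball. So we can fix $\tau_0$ close to
$-\pi/2$ with $\iint e^{|v|^2}M(\tau_0)\,dy\,dw<2e^8$.

Let $F^\eps$ be given by Theorem \ref{hydro}. Its mass at $\tau_0$ tends to one.
Define $f$ by \eqref{back}, with $L$ chosen so that $f(0)$ has unit mass; thus
$L\sim\sqrt\eps$. The datum is positive, all its derivatives have Gaussian decay,
and $\iint e^{|v|^2}f(0)\le4e^8$ for small $\eps$. Up to a constant factor and a
time-independent linear change of variables, $f^\#(t)$ is a rotation of
$F^\eps(\tau)$. Hence $f$ is regular by Lemma \ref{reg}.

The measure $\cV_f(t)$ is the normalized distribution of
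$|y\sin\tau+w\cos\tau|$ under $F^\eps(\tau)$, where
$\tan\tau=\tan\tau_0+t/L$. As $\eps\to0$ we have $\tau\to\pi/2$, uniformly for
$t\ge\eta$. By Theorem \ref{hydro}, $\cV_f(t)$ converges in $d_k$, uniformly for
$t\ge\eta$, to the distribution of $|y|$ under $\rho(\frac\pi2)$.
\end{proof}

\subsection{Prescribed tails}

\begin{theorem}\label{finite}
Let $\nn$ be a finite measure without atoms, with compact support in
$[1,\infty)$. For all $k\ge1$ and $\eta>0$ there is a regular solution of
\eqref{BE}, with Schwartz datum, such that
\[
\iint e^{|v|^2}f(0)\le C_0\int V^2\,d\nn(V),\qquad
\sup_{t\ge\eta}\ \sup_{V\ge1}\ V^k\big|\cT_f(t,V)-\nn((V,\infty))\big|\le\eta .
\]
\end{theorem}

\begin{proof}
Consider first an atom $m\delta_V$ with $V\ge1$, and let
$n=\lfloor V\rfloor+1\le2V$. Rescale the solutions of Theorem \ref{cloud} by
\eqref{scal}, so that speeds are multiplied by $V/n\le1$ and the mass is $mn^2$.
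The Gaussian moment is then at most $4C_0mV^2$. The scaling factors depend only
on $m$ and $V$. So the distribution of speeds can be made as close as we wish to
$m\delta_V$ plus a multiple of $\delta_0$, uniformly for $t\ge\eta$.

Next, approximate $\nn$ by moving its mass to the left endpoints of a fine
partition. Superpose the corresponding solutions by Proposition \ref{super}. For
any $\eta'>0$ we obtain a regular solution with the required Gaussian moment,
and a number $m'$, such that $d_k(\cV_f(t),\nn+m'\delta_0)\le\eta'$ for
$t\ge\eta$.

Let $V\ge1$ and $0<a<1/2$. Bound $V^k\one_{(V,\infty)}$ above and below by
piecewise linear functions which agree with it outside $[V-a,V+a]$. They vanish
at the origin, and so
\[
V^k\big|\cT_f(t,V)-\nn((V,\infty))\big|\le V^k\,\nn([V-a,V+a])+(1+a^{-1})\eta' .
\]
Since $\nn$ has compact support and no atoms, the first term tends to zero with
$a$, uniformly in $V$. Choose $a$, and then $\eta'$.
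\end{proof}

\begin{theorem}\label{main}
Let $0\le\gamma\le1$. Let $\Psi:[1,\infty)\to[0,\infty)$ be continuous and
nonincreasing, with $\int_1^\infty V\Psi(V)\,dV<\infty$. Then \eqref{BE} has a
nonnegative classical solution $f\in C^\infty([0,\infty)\times\R^6)$ with the
following properties.
\begin{enumerate}
\item[i)] $\iint e^{|v|^2}f(0,x,v)\,dx\,dv<\infty$.
\item[ii)] $f$ is the limit in $L^1(\jb v^2dx\,dv)$, uniformly in $t\ge0$, of
regular solutions whose data are Schwartz functions increasing to $f(0)$. In
particular $f$ conserves mass, momentum and energy, and $f^\#(t)$ converges in
this space to a scattering state $f_\infty$ as $t\to\infty$.
\item[iii)] For every $t_0>0$ and every $k$ there is a constant $C$ such that
\[
|\cT_f(t,V)-\Psi(V)|\le CV^{-k}\qquad\text{for all }t\ge t_0,\ V\ge1 .
\]
The tail of $f_\infty$ satisfies the same estimate.
\end{enumerate}
\end{theorem}

\begin{proof}
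Let $\nn$ be the measure on $(1,\infty)$ with $\nn((V,\infty))=\Psi(V)$. It has no
atoms, and $\int V^2d\nn<\infty$. Let $\nn_j$ be its restriction to $[j,j+1)$, and
let $g_j$ be the solution given by Theorem \ref{finite} for $\nn_j$, with $k=j$
and $\eta=2^{-j}$. Then
\begin{equation}\label{sum}
\sum_j\iint e^{|v|^2}g_j(0)\le C_0\int V^2\,d\nn<\infty .
\end{equation}
Starting from $f_0=0$, we define regular solutions by Proposition \ref{super}:
\[
f_j=f_{j-1}+\tilde g_j+r_j,\qquad\tilde g_j(t,x,v)=g_j(t,x-X_j,v),\qquad r_j(0)=0 .
\]
We take $|X_j|$ so large that
\begin{gather}
\sup_{t\ge0}\|\jb v^{j+2}r_j(t)\|_{L^1}\le2^{-j},\label{c1}\\
\jb v^j\big(|\p_{x,v}^\alpha r_j|+|\p_{x,v}^\alpha\tilde g_j|\big)\le2^{-j}
\qquad\text{for }t,\,|x|,\,|\alpha|\le j\text{ and all }v.\label{c2}
\end{gather}
For $r_j$ this is possible by Proposition \ref{super} and Sobolev embedding. For
$\tilde g_j$ we use that, for each $N$ and some $b>0$, the functions
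$e^{b|v|^2}g_j(t)$, $0\le t\le j$, form a compact subset of $H^N$. Their
derivatives of order less than $N-3$ therefore tend to zero uniformly as
$|x|\to\infty$.

By \eqref{c2}, $f_j$ converges to a function $f$, with all derivatives in $(x,v)$
and all polynomial weights in $v$, locally uniformly in $(t,x)$. The operator $Q$
is continuous for this convergence. So $f$ solves \eqref{BE}, and the equation
shows that $f$ is also smooth in time. Property i) is \eqref{sum}. Property ii)
follows from \eqref{sum}, \eqref{c1} and the conservation laws for the $g_j$.

Finally,
\[
|\cT_f(t,V)-\Psi(V)|\le\sum_j\Big(\big|\cT_{g_j}(t,V)-\nn_j((V,\infty))\big|
+\iint_{|v|>V}|r_j(t)|\Big).
\]
For $t\ge t_0$, each term with $j\ge k$ and $2^{-j}\le t_0$ is at most
$2^{1-j}V^{-k}$. Each of the finitely many other terms is $O(V^{-k})$ uniformly
in time, by \eqref{mom} and because $\nn_j$ has compact support. This proves
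iii).
\end{proof}

\begin{corollary}
For elastic hard spheres and for the elastic Maxwell model, and for every $p>2$,
there is a global smooth conservative solution with a finite Gaussian moment at
$t=0$ such that
\[
\lim_{V\to\infty}V^p\,\cT_f(t,V)=1\qquad\text{for every }t>0 .
\]
There is another one for which all velocity moments of order larger than two are
infinite at every $t>0$.
\end{corollary}

\begin{proof}
Take $\Psi(V)=V^{-p}$ and $\Psi(V)=V^{-2}(1+\log V)^{-2}$ respectively.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{main} one may start from any regular solution
instead of $0$, and omit any finite number of the $g_j$. An example of a regular
solution is the global Maxwellian $c\,e^{-|v|^2-|x-tv|^2}$, for any $c>0$. Thus
the tail $\Psi$ is produced by nonnegative perturbations of vacuum, or of such a
Maxwellian, which are arbitrarily small in $L^1(e^{|v|^2}dx\,dv)$.
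\end{remark}

\begin{remark}\label{limits}
The bounds on the solution of Theorem \ref{main} are only local in $x$. Some lack
of uniformity is unavoidable: by \eqref{b2}, the moment of order $k$ stays finite
as long as $\sup_x\int\jb v^{k+1}f\,dv$ is integrable in time. We do not claim
uniqueness for this solution, although its approximations in {\rm ii)} are unique
among regular solutions. Our argument gives no bound on its entropy, which we
expect to be infinite. The data of Theorem \ref{finite} do have finite entropy.
They produce the law $V^{-p}$ on a range of speeds as long as we wish, with a
Gaussian moment bounded in terms of $p$ alone. We do not know whether one datum
of finite entropy can produce a permanent power law on the whole range.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BGGL} C. Bardos, I. M. Gamba, F. Golse, C. D. Levermore, Global solutions
of the Boltzmann equation over $\R^D$ near global Maxwellians with small mass,
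{\it Comm. Math. Phys.} 346 (2016).

\bibitem{BCG} J. Bedrossian, J. Chen, M. P. Gualdani, S. Ji, V. Vicol, J. Yang,
Finite time singularities in the Landau equation with very hard potentials,
arXiv:2602.05981.

\bibitem{Bo88} A. V. Bobylev, The theory of the nonlinear spatially uniform
Boltzmann equation for Maxwell molecules, {\it Sov. Sci. Rev. C} 7 (1988).

\bibitem{Bo97} A. V. Bobylev, Moment inequalities for the Boltzmann equation and
applications to spatially homogeneous problems, {\it J. Stat. Phys.} 88 (1997).

\bibitem{BC} A. V. Bobylev, C. Cercignani, Self-similar asymptotics for the
Boltzmann equation with inelastic and elastic interactions, {\it J. Stat. Phys.}
110 (2003).

\bibitem{BG} A. V. Bobylev, I. M. Gamba, Boltzmann equations for mixtures of
Maxwell gases: exact solutions and power like tails, {\it J. Stat. Phys.} 124
(2006).

\bibitem{Ca} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann
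equation, {\it Comm. Pure Appl. Math.} 33 (1980).

\bibitem{CCT} J. A. Carrillo, S. Cordier, G. Toscani, Over-populated tails for
conservative-in-the-mean inelastic Maxwell models, arXiv:0801.2626.

\bibitem{EB} M. H. Ernst, R. Brito, Scaling solutions of inelastic Boltzmann
equations with over-populated high energy tails, {\it J. Stat. Phys.} 109 (2002).

\bibitem{GHS} W. Golding, C. Henderson, L. Silvestre, Pointwise bounds and
obstructions to blowup for the Landau and Boltzmann equations, arXiv:2605.20426.

\bibitem{Gr} H. Grad, Asymptotic theory of the Boltzmann equation II, in
{\it Rarefied Gas Dynamics}, Vol. I, Academic Press, 1963.

\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of
non-symmetric operators and exponential $H$-theorem, {\it M\'em. Soc. Math. Fr.}
153 (2017).

\bibitem{Gu} Y. Guo, Decay and continuity of the Boltzmann equation in bounded
domains, {\it Arch. Ration. Mech. Anal.} 197 (2010).

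\bibitem{GJJ} Y. Guo, J. Jang, N. Jiang, Acoustic limit for the Boltzmann equation
in optimal scaling, {\it Comm. Pure Appl. Math.} 63 (2010).

\bibitem{Ha} Class of W. G. Harter, Velocity amplification in collision
experiments involving superballs, {\it Amer. J. Phys.} 39 (1971).

\bibitem{IS} R. Illner, M. Shinbrot, The Boltzmann equation: global existence for
a rare gas in an infinite vacuum, {\it Comm. Math. Phys.} 95 (1984).

\bibitem{JNV} R. D. James, A. Nota, J. J. L. Vel\'azquez, Self-similar profiles for
homoenergetic solutions of the Boltzmann equation: particle velocity distribution
and entropy, {\it Arch. Ration. Mech. Anal.} 231 (2019).

\bibitem{JLT} N. Jiang, Y.-L. Luo, S. Tang, Grad--Caflisch pointwise decay
estimates revisited (2025).

\bibitem{JSWZZ} N. Jiang, F. Shao, D. Wei, Z. Zhang, K. Zhou, On blow-up for the
cut-off Boltzmann equation with very hard potentials, arXiv:2611.02970.

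\bibitem{LG} A. Laor, I. Gitelman, On the transformation of the Maxwell--Boltzmann
distribution to a power-law, arXiv:2604.04659.

\bibitem{Ma} A. Majda, {\it Compressible Fluid Flow and Systems of Conservation
Laws in Several Space Variables}, Springer, 1984.

\bibitem{Se} D. Serre, Solutions classiques globales des \'equations d'Euler pour
un fluide parfait compressible, {\it Ann. Inst. Fourier} 47 (1997).

\bibitem{Sm} J. Smulevici, Small data solutions of the Vlasov--Poisson system and
the vector field method, {\it Ann. PDE} 2 (2016).

\bibitem{Uk} S. Ukai, Local solutions in Gevrey classes to the nonlinear Boltzmann
equation without cutoff, {\it Japan J. Appl. Math.} 1 (1984).

\bibitem{YZ} H. Yin, W. Zhao, The global existence and large time behavior of
smooth compressible fluid in an infinitely expanding ball, III: the 3-D Boltzmann
equation, arXiv:1706.01186.

\bibitem{Za} E. I. Zababakhin, Shock waves in layered systems, {\it Sov. Phys.
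JETP} 22 (1966).

\end{thebibliography}

\end{document}
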